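\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fs}{f_{\rm sm}}
\newcommand{\en}{\epsilon_n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\br}{\mathbf r}
\newcommand{\by}{\mathbf y}

\title{The Exact Convergence Rate of Resonance Saturation\\ for Regge Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class of large-$N_c$ Regge models of the $\langle VV-AA\rangle$ correlator, we prove that the Pad\'e Approximants built from the chiral expansion converge uniformly on the whole Euclidean half-plane and recover every OPE coefficient. We find the leading term of the error: asymptotically each order gains a factor $e^{2t}=11.016\ldots$, where $t\tanh t=1$. In the limit, half of the poles are mesons and the other half lie on an explicit universal curve.
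\end{abstract}

\section{Introduction}

Most Low Energy Constants of the Chiral Lagrangian are estimated by saturating a Green's function with a few resonances. At large $N_c$ the Green's function is meromorphic with infinitely many poles \cite{tHooft}, so keeping finitely many of them \cite{MHA} is an approximation, and one would like to know its error.

Masjuan and Peris \cite{MP,M} recast this as a question about Pad\'e Approximants (PAs). The PA $P^M_n$ to a function $f(s)$ is the ratio of polynomials of degrees at most $M$ and $n$ with $f-P^M_n=O(s^{M+n+1})$ at $s=0$. Their argument rests on Pommerenke's theorem \cite{Pom}, by which near-diagonal PAs to a meromorphic function converge in capacity on compact sets. That theorem allows spurious poles at any Euclidean point. It also does not reach $Q^2=\infty$, so it controls neither the Operator Product Expansion (OPE) nor the integral that gives the pion mass difference. In a Regge model, however, Refs.~\cite{MP,M} observed numerically that $P^{50}_{52}$ gives the leading OPE coefficient to 52 decimals, and that the artificial poles form two complex branches which recede as $n$ grows.

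To our knowledge these observations have remained unproved. They cannot follow from meromorphy alone, since diagonal PAs can diverge even for entire functions \cite{Wallin} (see also \cite{Lub}). Locally uniform convergence is known for Stieltjes functions \cite{BGM}, which covers $\langle VV\rangle$ \cite{Peris}, and for Markov functions with finitely many added poles \cite{Gon}. Recent rigorous bounds in field theory also rest on positivity \cite{Raman}, while spurious poles are studied numerically in \cite{DDM}. The residues of $\langle VV-AA\rangle$ change sign infinitely often, so these theorems do not apply to it.

Here we prove both observations, with the exact leading term of the error, for a class of functions that contains the model of \cite{MP,M}. The class allows non-linear trajectories and any finite set of additional resonances. We also show that consecutive PAs eventually bound the correlator from both sides, and that in the Minkowski region the PA switches at $q^2=n\Lambda^2/4$ from the true correlator to its smooth part.

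The method is the Riemann--Hilbert steepest descent of \cite{FIK,DZ,DKMVZ}, applied to rational approximation of the exponential in \cite{KVW,CW}. Rescaling the variable by the degree is familiar from \cite{SV}. Saturated regions, where zeros stick to the nodes of a positive discrete weight, and the Gamma-function factors at their ends, appear in \cite{BKMM}. Hankel determinants for a single positive tower are studied in \cite{Monien}. What is new is the explicit solution for two towers of opposite sign.

\section{The model}

The model of \cite{MP,M}, which goes back to \cite{Shifman,GPPR}, is
\[
\Pi_{LR}(q^2)=\frac{F_0^2}{q^2}+\frac{F_\rho^2}{M_\rho^2-q^2}
+\sum_{k\ge0}\Big\{\frac{F^2}{m_V^2+k\Lambda^2-q^2}-\frac{F^2}{m_A^2+k\Lambda^2-q^2}\Big\}.
\]
Put $s=q^2/\Lambda^2=-Q^2/\Lambda^2$, $s_\rho=M_\rho^2/\Lambda^2$, $a_1=m_V^2/\Lambda^2-1$ and $a_2=m_A^2/\Lambda^2$. The function to be approximated is
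\begin{equation}\label{model}
f(s)=Q^2\Pi_{LR}=-F_0^2-\frac{F_\rho^2s}{s_\rho-s}-F^2s\,[\psi(a_2-s)-\psi(a_1+1-s)].
\end{equation}
We use only the following properties, in which $J$ and $\gamma$ are fixed integers.

\begin{itemize}
\item[(H1)] $f$ is meromorphic in $\mathbb C$ and regular at $0$. Its poles, repeated according to multiplicity, can be listed as $s_{j,k}=k+a_j+O(1/k)$, with $j=1,2$ and $k=0,1,2,\ldots$ Here $a_1,a_2$ are real and $a_1-a_2\notin\mathbb Z$.
\item[(H2)] In a half-plane $\re s>R_0$,
\[
f=\fs+w,\qquad w(s)=\frac{h(s)}{\sin\pi\alpha_1(s)\,\sin\pi\alpha_2(s)},
\]
where $\fs,h,\alpha_j$ are holomorphic, $\alpha_j=s-a_j+O(1/s)$ and $h=h_0s^\gamma(1+O(1/s))$ with $h_0\ne0$.
\item[(H3)] As $s\to\infty$, $f=O(s^J)$ for $\re s\le R_0$ and $\fs=O(s^J)$ for $\re s>R_0$.
\end{itemize}

Condition (H2) is the usual splitting into a smooth part and a duality violation \cite{Shifman}. In Section~3 we check that (\ref{model}), with an OPE starting at dimension six, satisfies these conditions with $J=-2$, $\gamma=1$ and $h_0=\pi F^2\sin\pi(a_1-a_2)$.

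Throughout,
\[
a=a_1+a_2,\quad m=\gamma-J-1,\quad p=m+2-2a,\quad L=2n+J+1,\quad \en=\frac{\log n}{n},
\]
and $P_n=P^{n+J}_n$. We need an entire function whose zeros are the poles of $f$, and its Stirling approximation:
\begin{equation}\label{D}
D(s)=\prod_{j=1}^2\Big[\frac1{\Gamma(a_j-s)}\prod_{k\ge0}\frac{s_{j,k}-s}{k+a_j-s}\Big],\qquad
\hat D(s)=\frac{(-s)^{2s+1-a}e^{-2s}}{2\pi}.
\end{equation}

\subsection{PAs with the model}

Let $t=1.1996786\ldots$ solve $t\tanh t=1$, and set
\[
\lambda=\frac1{\sinh t}=0.6627434\ldots,\qquad
\beta=\frac1{2(1-i\lambda)}\simeq0.347+0.230\,i,\qquad z=\frac sn .
\]
The number $\lambda$ is the Laplace limit of Kepler's equation. The points $\beta,\bar\beta$ split the boundary of the disc $\Delta=\{|z-\frac14|<\frac14\}$ into a \emph{left arc} through $0$ and a \emph{right arc} through $\frac12$. Define $\tau(z)$ by
\begin{equation}\label{tau}
\lambda\sinh\tau=1-\frac1{2z}.
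\end{equation}
Outside $\bar\Delta$ we take $\re\tau>0$ and $|\im\tau|<\pi/2$, so $\tau(\infty)=t$. Continuation into $\Delta$ through the right arc gives the principal solution $\tau_R$. Continuation through the left arc gives $\tau_L=\pm i\pi-\tau_R$ for $\pm\im z>0$. Outside $\Delta$ both labels mean $\tau$, and a subscript $L$ or $R$ on any function indicates the branch. Set
\begin{gather}
\Phi=2\tau+4z(\lambda\cosh\tau-\tau)=4\lambda z(\cosh\tau-\tau\sinh\tau),\qquad
B=\frac{\sinh\frac{\tau-t}2}{\cosh\frac{\tau+t}2},\label{Phi}\\
E_n(\tau)=4h_0(-1)^{n+m}s^\gamma B^{m+1}e^{p\tau-n\Phi}.\label{E}
\end{gather}
Let $\mathcal C$ be the closure of $\{z\in\Delta:\re\Phi_L=\re\Phi_R\}$. We shall see that it consists of two conjugate arcs, from $\frac14$ to $\beta$ and to $\bar\beta$. Together with the vertical \emph{rays} from $\beta$ upwards and from $\bar\beta$ downwards, it divides the plane into two closed regions $G_L\ni0$ and $G_R$.

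\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)} and fix $\delta>0$. There is $c>0$ such that, for all large $n$, $P_n$ exists and has exactly $n$ finite poles, and the following hold uniformly for ${\rm dist}(z,\mathcal C)\ge\delta$.
\begin{itemize}
\item[(i)] If $z\in G_L$ and $s$ is at distance at least $e^{-cn}$ from the poles of $f$, then
\[
f(s)-P_n(s)=E_n(\tau_L)\,\frac{\hat D(s)^2}{D(s)^2}\,\big(1+O(\en)\big).
\]
\item[(ii)] If $z\in G_R$, then $\fs(s)-P_n(s)=E_n(\tau_R)\,(1+O(\en))$.
\item[(iii)] Within $e^{-cn}$ of each pole of $f$ with $z\in G_L$, the number of poles of $P_n$ equals the multiplicity of that pole. $P_n$ has no other poles with ${\rm dist}(z,\mathcal C)\ge2\delta$.
\end{itemize}
Moreover, the normalized counting measure of the poles of $P_n$ in the $z$ plane converges weakly to
\begin{equation}\label{measure}
2\,dx\big|_{[0,1/4]}+\frac1{4\pi}\Big|\frac{d}{dz}(\Phi_R-\Phi_L)\Big|\,|dz|\Big|_{\mathcal C},
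\end{equation}
and each term has mass $\frac12$.
\end{theorem}

The product $E_n(\tau_L)\hat D^2$ in (i) has no cut along $[0,\frac14)$. The support of (\ref{measure}) is the Y-shaped figure seen in \cite{MP,M}. It forks at $q^2=n\Lambda^2/4$ and ends at $q^2=n\Lambda^2\beta$ and $n\Lambda^2\bar\beta$.

On the Minkowski axis, $\re\Phi_L>0$ for $0<z<\frac14$ and $\Phi_R>0$ for $z>\frac14$. Below the fork, the PA therefore reproduces masses and, by integrating (i) around each pole, decay constants with exponential accuracy. Above the fork it reproduces $\fs$ with exponential accuracy and drops the duality violation.

To state the Euclidean consequences, put
\begin{equation}\label{eta}
\eta_n=4h_0(-1)^{n+1}\Big(\frac{\lambda n}{4t^2}\Big)^{\gamma-J}e^{(p-2n)t}.
\end{equation}

\begin{corollary}\label{cor}
Assume in addition that $f$ has no poles in $\re s\le0$.
\begin{itemize}
\item[(a)] $\sup_{\re s\le0}\,(1+|s|)^{-J}|f(s)-P_n(s)|=|\eta_n|\,(1+o(1))$.
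\item[(b)] $f$ has an asymptotic expansion $\sum_kc_ks^{J-k}$ as $s\to-\infty$. If $c_k^{(n)}$ are the corresponding coefficients of $P_n$, then for each fixed $k$
\[
c_k-c_k^{(n)}=\frac{\eta_n}{k!}\Big(\frac{n^2}{2t}\Big)^k(1+O(\en)).
\]
\item[(c)] If $J=-2$, then $\int_{-\infty}^0(f-P_n)\,ds=2t\,n^{-2}\eta_n\,(1+O(\en))$.
\item[(d)] On compact subsets of $\mathbb C$ free of poles of $f$, $f-P_n=K_nD^{-2}(1+O(\en))$, where
\[
K_n(s)=\frac{(-1)^nh_0}{\pi^2}\,e^{-(m+1)t}\Big(\frac n\lambda\Big)^p\Big(\frac{e\lambda}n\Big)^{2n-4s}s^L .
\]
A fixed simple pole $s_*$ with residue $r_*$ is displaced by $-K_n(s_*)(1+O(\en))/(r_*D'(s_*)^2)$.
\item[(e)] If $f$ is real on the real axis and $n$ is large, then $f(s)$ lies between $P_n(s)$ and $P_{n+1}(s)$ for every $s<0$.
\end{itemize}
\end{corollary}

Table~\ref{tab} compares these leading terms with the published accuracy of $P^{50}_{52}$. The parameters of \cite{MP} give $a_1=0.3673$, $a_2=0.8562$, $s_\rho=0.3605$, $F_\rho^2=0.01792\ {\rm GeV}^2$, $h_0=-0.0649\ {\rm GeV}^2$ and $\Lambda^2=1.632\ {\rm GeV}^2$. We have only substituted these numbers in the formulas, and have not recomputed any PA. The OPE coefficients and the $\rho$ pole agree to the digit. For $C_{206}$ the formula gives three to four more digits than were quoted, a difference we have not traced. Even at $n=2$, (b) gives an error of $+4.5\times10^{-4}\ {\rm GeV}^6$ in $C_{-4}$, against the actual $+7.9\times10^{-4}\ {\rm GeV}^6$ \cite{MP}.

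\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Quantity & Leading term at $n=52$ & Reported in \cite{MP,M}\\
\hline
error in $C_{-4}$ & $6\times10^{-52}$ & 52 decimals\\
error in $C_{-6}$ & $1\times10^{-48}$ & 48 decimals\\
error in $C_{-8}$ & $1\times10^{-45}$ & 45 decimals\\
error in the $\rho$ pole & $5\times10^{-194}$ & 193 decimals\\
error in $\int_0^\infty dQ^2\,Q^2\Pi_{LR}$ & $3\times10^{-55}$ & more than 42 decimals\\
relative error in $C_{206}$ & $2\times10^{-196}$ & 192 figures\\
poles on the stem of the Y & $n/2=26$ & 25\\
\hline
\end{tabular}
\caption{Sizes of the errors, in powers of GeV. $C_{2k}$ is the coefficient of $Q^{2k}$ in $Q^2\Pi_{LR}$.}\label{tab}
\end{table}

\subsection{Proof of the theorem}

We build a piecewise analytic matrix that almost solves the Pad\'e conditions, and then correct it by a factor close to the identity. The positive constants $c,C$ do not depend on $n$ and may change from line to line. In Steps 1 to 4, double signs refer to $\pm\im z>0$. We write $x^{\sigma_3}={\rm diag}(x,1/x)$.

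\paragraph{Step 1: Stirling factors.}
Define
\[
\hat W=\frac{2h_0}\pi s^{2s+1-a+\gamma}e^{-2s},\quad
\hat w=\frac{\hat W}{\hat D}=-4h_0s^\gamma e^{\pm i\pi(2s-a)},\quad
d=\frac D{\hat D},\quad\kappa=\frac{wD}{\hat W}.
\]
Remove small discs of fixed radius around the points $k+a_j$. Outside them, $\sum_k(k+1)^{-1}|k+a_j-s|^{-1}=O(\log|s|/|s|)$, so the infinite products in (\ref{D}) are $1+O(\log|s|/|s|)$. For $\re s>R_0$ we also have $\sin\pi\alpha_j/\sin\pi(s-a_j)=1+O(1/s)$ there. Stirling's formula and the reflection formula give
\begin{equation}\label{stir}
d=1+O\Big(\frac{\log|s|}{|s|}\Big),\qquad\kappa=1+O\Big(\frac{\log|s|}{|s|}\Big).
\end{equation}
The first estimate holds outside any sector around the positive axis. The second holds in a right half-plane. Since $\kappa$ is holomorphic there, the maximum principle extends it to the removed discs.

Fix a large $R>0$ such that $|\kappa-1|\le\frac12$ for $\re s\ge R-1$ and no pole lies on $\re s=R$. By (H2) and $a_1-a_2\notin\mathbb Z$, the function $d=\kappa\hat w/w$ satisfies in that half-plane
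\begin{equation}\label{dbound}
|d|\le C,\qquad|d|^{-1}\le C\big(1+{\rm dist}(s,\text{poles of }f)^{-1}\big).
\end{equation}

\paragraph{Step 2: the phase.}
We work in the upper half-plane, the lower one being its mirror image. Put $\theta=\tau-i\pi/2$. Then $1/(2z)=1-i\lambda\cosh\theta$, and $\theta=0$ at $\beta$. From (\ref{Phi}),
\begin{gather}
\Phi(\tau)+\Phi(i\pi-\tau)=2\pi i(1-2z),\label{sum}\\
\phi:=\tfrac12[\Phi(i\pi-\tau)-\Phi(\tau)]=4i\lambda z(\theta\cosh\theta-\sinh\theta),\qquad
\frac{d\phi}{dz}=4(\theta-i\lambda\sinh\theta).\label{phi}
\end{gather}
The exterior of $\bar\Delta$ corresponds to $\re\theta>0$, $-\pi/2<\im\theta<0$. On this branch the signs are as follows.
\begin{itemize}
\item On the left arc $\theta>0$, and $\re\phi=-4\lambda\,\im z\,(\theta\cosh\theta-\sinh\theta)<0$.
\item On the right arc $\theta=-i\xi$ with $0<\xi\le\pi/2$, and $\re\phi=-4\lambda\,\re z\,(\sin\xi-\xi\cos\xi)<0$.
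\item On the ray, $\partial\re\phi/\partial\im z=4(\lambda\re\sinh\theta-\im\theta)$ is positive and tends to $2\pi$. Hence $\re\phi\ge c|z|$ outside a neighbourhood of $\beta$.
\end{itemize}
At the origin,
\begin{equation}\label{origin}
\tau_L=-\log(-\lambda z)-2z+O(z^2),\qquad
\Phi_L=-(2-4z)\log(-\lambda z)-2+O(z^2).
\end{equation}

Now consider the harmonic function $\re\phi_L=-\re\phi_R=\frac12\re(\Phi_R-\Phi_L)$ in the upper half of $\Delta$. It is negative on the left arc, positive on the right arc, and tends to $-\infty$ at $0$. On the diameter it equals $\Phi_R$, by (\ref{sum}). There $\tau_R$ increases from $-\infty$ to $0$ and equals $-t$ at $z=\frac14$, so $\Phi_R$ has the sign of $z-\frac14$.

The zero set of $\re\phi_L$ thus reaches the boundary only at $\frac14$ and $\beta$, near which $\phi_L$ is analytic in $\theta$. It is a non-empty finite graph with no interior end points, and the maximum principle excludes cycles. So it is a single arc from $\frac14$ to $\beta$, as claimed. Inside $\Delta$ and off $\mathcal C$, $\re\phi_L$ is negative in $G_L$ and positive in $G_R$.

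\paragraph{Step 3: building blocks.}
With the principal square root, let
\begin{gather*}
N=(\bu,\bv)=\frac1{\sqrt{\cosh t\cosh\tau}}
\begin{pmatrix}\cosh\frac{\tau+t}2&\sinh\frac{\tau-t}2\\[2pt]-\sinh\frac{\tau-t}2&\cosh\frac{\tau+t}2\end{pmatrix},\\
A(\tau)=\nu_ns^n\cosh^m\!\Big(\frac{\tau+t}2\Big)e^{(n\Phi-p\tau)/2},\qquad
\nu_n^{-2}=4h_0(-1)^n\Big(\frac n{4\lambda}\Big)^m.
\end{gather*}
Then $\det N=1$, $N(\infty)=I$, and $N$ is bounded away from $\beta,\bar\beta$. The substitution $\tau\to\pm i\pi-\tau$ sends $\cosh\frac{\tau+t}2$ to $\mp i\sinh\frac{\tau-t}2$ and $\sinh\frac{\tau-t}2$ to $\pm i\cosh\frac{\tau+t}2$. Also $\sqrt{\cosh\tau_L}=\pm i\sqrt{\cosh\tau_R}$ in $\Delta$, and $\cosh\frac{\tau+t}2\sinh\frac{\tau-t}2=-1/(4\lambda z)$ by (\ref{tau}). With (\ref{sum}) these give
\begin{gather}
\bv_L=\bu_R,\quad\bu_L=-\bv_R\quad\text{in }\Delta,\label{uv}\\
A(\tau)A(\pm i\pi-\tau)=\frac{s^L}{\hat w},\qquad E_n=\frac{Bs^L}{A^2},\qquad
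\frac{A(i\pi-\tau)}{A(\tau)}=b\,e^{n\phi}.\label{AA}
\end{gather}
Here $b=(-iB)^me^{p\theta}$ satisfies $b(0)=1$ and $b(\theta)b(-\theta)=1$.

Since $t\tanh t=1$, $\Phi$ is regular at $z=\infty$. Hence $A/s^n$ is holomorphic and non-zero there. Near $[0,\frac12)$, $\tau_L+\log(-z)$ is holomorphic, and
\[
A_L=\nu_ns^ne^{(n-2s+a-1)\tau_L}\Big[\tfrac12\big(e^{t/2}+e^{-\tau_L-t/2}\big)\Big]^me^{2\lambda s\cosh\tau_L}.
\]
It follows that $A_L/\hat D$ is holomorphic and non-zero near $[0,\frac12)$, including the origin. The matrix $N_L$ is holomorphic there too, by (\ref{uv}) and its boundedness at $0$. Finally put
\[
\omega=ws^{-L},\qquad A_1=A_Ld,\qquad A_0=A_R/\kappa,\qquad\text{so that}\quad\omega A_0A_1=1
\]
in $\Delta\cap\{\re s>R\}$. The function $A_1$ is $D$ times a holomorphic function without zeros.

\paragraph{Step 4: an approximate solution.}
Call a meromorphic matrix with columns $(\bx,\br)$ \emph{admissible} in a region if its determinant is $1$, the vectors $\bx$ and $f\bx-s^L\br$ are holomorphic, and $\br$ has no pole at $s=0$. For $\re s>R$ the holomorphy condition says that $\bx$ and $\br-\omega\bx$ are holomorphic.

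Let $\Omega_0=\Delta\cap\{\re s>R\}$. The rays divide its complement into $\Omega_L$ and $\Omega_R$. Define
\begin{equation}\label{X}
X=(\bx,\br)=\begin{cases}
(\bu A,\ \bv/A)&\text{in }\Omega_L,\ |z|>1,\\
(\bu_LA_1,\ \bv_L/A_1)&\text{in }\Omega_L,\ |z|<1,\\
(\bu_LA_1+\bu_RA_0,\ \bv_L/A_1)&\text{in }\Omega_0,\\
(\bu A,\ \bv/A+\omega\bu A)&\text{in }\Omega_R.
\end{cases}
\end{equation}
The vector $\br-\omega\bx$ equals $\bv_R/A_0$ in $\Omega_0$ and $\bv/A$ in $\Omega_R$, so $X$ is admissible in both regions.

For large $n$, the only poles of $f$ in $\bar\Omega_L$ are the finitely many with $\re s<R$. Surround them by small disjoint closed discs, fixed in the $s$ plane, which avoid the origin and the zeros of $f$. In these discs replace $\bx$ by $\bx+s^L\br/f$. Since $fA_1$ is holomorphic and non-zero in each disc, $X$ is now admissible in every piece of $\Omega_L$ as well.

The ratio $XX'^{-1}$ of two adjacent pieces is $NMN^{-1}$ or its inverse, with $N=N_L$ on the boundary of $\Omega_L$. By (\ref{uv}) and (\ref{AA}), $M$ is:
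\begin{align*}
&\text{left boundary of }\Omega_0:&&\begin{pmatrix}1&0\\A_0/A_1&1\end{pmatrix},\qquad\frac{A_0}{A_1}=\frac{b_Le^{n\phi_L}}{\kappa d},\\
&\text{right arc}:&&\begin{pmatrix}1/\kappa&0\\-d\,b\,e^{n\phi}&\kappa\end{pmatrix},\\
&\text{rays}:&&\begin{pmatrix}1&\kappa e^{-n\phi}/(d\,b)\\0&1\end{pmatrix},\quad\text{times }d^{-\sigma_3}\text{ where }|z|<1,\\
&\text{arc }|z|=1\text{ in }\Omega_L:&&d^{\sigma_3},\\
&\text{small circles}:&&\begin{pmatrix}1&0\\s^L/(fA_1^2)&1\end{pmatrix}.
\end{align*}
By Steps 1 and 2, all of these are $I+O(\en)$ away from $\beta,\bar\beta$. On the rays with $|z|>1$ they are $I+O(e^{-cn|z|})$. Near $z=0$, (\ref{dbound}) and (\ref{origin}) bound the off-diagonal entries by $n^C|z|^{-C}(C|z|)^{2n}$. So the ratios are $I+O(e^{-cn})$ in a fixed neighbourhood of $z=0$, which contains the small circles and the chord $\re s=R$ of $\Delta$.

\paragraph{Step 5: the end points.}
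In a small fixed disc around $\beta$, of radius less than $\delta$, we redefine $X$ by the Airy construction of \cite{DKMVZ}. The function $\phi$ is odd in $\theta$, with $\phi\simeq\frac43i\lambda\beta\theta^3$, while $z-\beta\simeq i\lambda\beta^2\theta^2$. Hence $\frac43\zeta^{3/2}=n\phi$ defines a conformal coordinate $\zeta(z)$, with
\[
\arg\zeta\simeq\tfrac\pi3+\tfrac23\arg\beta+2\arg\theta .
\]
At $\beta$, the left arc, the ray and the right arc have $\arg\zeta\simeq82^\circ$, $15^\circ$ and $-98^\circ$. Inside $\Delta$ the branch $L$ covers $82^\circ$ to $262^\circ$, and the branch $R$ covers $-98^\circ$ to $-278^\circ$.

Let $y_0={\rm Ai}(\zeta)$ and $y_\pm=e^{\mp i\pi/6}{\rm Ai}(e^{\mp2\pi i/3}\zeta)$, so that $y_++iy_0=y_-$. Write $\by=2\sqrt\pi\,(y,dy/d\zeta)^T$ for each of them, and set
\[
X=H\,(-i\by_0,\ \by_+)\,\omega^{-\sigma_3/2},\qquad
H=Nb^{-\sigma_3/2}K^{-1}\zeta^{\sigma_3/4},\qquad
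K=\begin{pmatrix}-i&1\\i&1\end{pmatrix}.
\]
The root of $\omega$ is fixed by $\omega^{1/2}A=(\kappa/d)^{1/2}b^{-1/2}e^{-n\phi/2}$, in accord with (\ref{AA}), where the roots on the right are those close to $1$.

On passing from branch $R$ to branch $L$, both $Nb^{-\sigma_3/2}$ and $\zeta^{-\sigma_3/4}K$ are multiplied on the right by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So $H$ is single-valued. It is $O(|z-\beta|^{-1/2})$, and therefore holomorphic. The determinant of $(-i\by_0,\by_+)$ is a constant Wronskian, equal to its limit $\det K$. Thus $X$ is admissible.

On the boundary circle, the asymptotic expansions of ${\rm Ai}$ and ${\rm Ai}'$ together with (\ref{stir}) give, on closed subsectors,
\begin{align*}
\bx&=(\bu+O(\en))A,&-180^\circ&<\arg\zeta<180^\circ,\\
\br&=(\bv+O(\en))/A,&-60^\circ&<\arg\zeta<300^\circ,\\
\br-\omega\bx&=(\bv+O(\en))/A,&-300^\circ&<\arg\zeta<60^\circ .
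\end{align*}
Compare with (\ref{X}), using the first two lines in $\Omega_L$, the first and third in $\Omega_R$, and the last two (on branches $L$ and $R$) in $\Omega_0$. A common column operation does not change $XX'^{-1}$, so this ratio is $I+O(\en)$ on the whole circle. At $\bar\beta$ we use the mirror image of the same construction for $\overline{f(\bar s)}$, which also satisfies (H1)--(H3).

\paragraph{Step 6: the exact solution.}
Let $\Sigma$ be the union of all the boundaries, and let $V=X_-X_+^{-1}$ on $\Sigma$. We have shown that $\det V=1$ and that $V-I$ is $O(\en)$ in both $L^1(\Sigma)$ and $L^\infty(\Sigma)$.

The contour consists of a fixed number of segments, rays and circular arcs, so the Cauchy operators on $L^2(\Sigma)$ are bounded uniformly in $n$ \cite{David}. For large $n$ the usual Neumann series \cite{DKMVZ} therefore gives
\begin{equation}\label{Z}
Z(z)=I+\frac1{2\pi i}\int_\Sigma\frac{\mu(x)(V(x)-I)}{x-z}\,dx,\qquad\|\mu-I\|_{L^2}=O(\en),
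\end{equation}
with $Z_+=Z_-V$ and $\det Z=1$. We claim that, uniformly in the plane,
\begin{equation}\label{Zest}
Z=I+O\big(\en/(1+|z|)\big).
\end{equation}
To see this, take a disc centred at $z$, of small fixed radius, or of radius $c/n$ if $z$ is near $0$. The piece $X'$ of $X$ at $z$ continues to this disc, and there $XX'^{-1}$ obeys the estimates of Steps 4 and 5. The matrix $ZXX'^{-1}$ is holomorphic in the disc, so $Z(z)$ is its area average. The Cauchy kernel is integrable in area, so (\ref{Z}) gives (\ref{Zest}). Near $0$ the small radius costs a factor $n$, which multiplies only the $O(e^{-cn})$ part of the jump.

The matrix $ZX$ has no jumps, so the vectors $\mathbf T=Z\bx$ and $\mathbf U=Z(f\bx-s^L\br)$ are entire. Let $T,U$ be their first components. At infinity $T=A\,(1+O(1/z))$, so $T$ is a polynomial of degree exactly $n$. For $|z|>1$ we have
\[
U=fT-s^L(Z\bv)_1/A\quad\text{in }\Omega_L,\qquad U=\fs T-s^L(Z\bv)_1/A\quad\text{in }\Omega_R .
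\]
Here $(Z\bv)_1=O(1/s)$. Also $f=O(s^J)$ in $\Omega_L$, by (H3) and the decay of $w$ in vertical strips. Hence $U$ is a polynomial of degree at most $n+J$.

At the origin, $fT-U=s^L(Z\br)_1=O(s^L)$, and $T(0)\neq0$ because $A_1$ and $(\bu_L)_1$ do not vanish there. Thus $P_n=U/T$. Since $\det(\mathbf T,\mathbf U)=-s^L$, the polynomials $T$ and $U$ have no common zero, and $P_n$ has exactly $n$ finite poles.

\paragraph{Step 7: reading off the result.}
We have
\begin{equation}\label{exact}
f-P_n=s^L\frac{(Z\br)_1}{(Z\bx)_1},\qquad\fs-P_n=s^L\frac{(Z(\br-\omega\bx))_1}{(Z\bx)_1}.
\end{equation}
On both branches $|B|$ is comparable to $1/(1+|z|)$. Hence (\ref{Zest}) gives $(Z\bu)_1=u_1(1+O(\en))$ and $(Z\bv)_1=Bu_1(1+O(\en))$.

Let ${\rm dist}(z,\mathcal C)\ge\delta/2$, with the discs of Step 5 taken smaller than $\delta/2$. In $\Omega_0\cap G_R$, Step 2 and (\ref{dbound}) show that $A_1/A_0$ is exponentially small. In $\Omega_0\cap G_L$ they show that
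\[
|A_0/A_1|\le Ce^{-2cn}\big(1+{\rm dist}(s,\text{poles of }f)^{-1}\big)
\]
for some $c>0$. In the small discs, the term added to $\bx$ has relative size $O\big(n^C(C/n)^{2n}/|D|\big)$. So in each case one term of $\bx$ dominates exponentially, provided in $G_L$ that we stay $e^{-cn}$ away from the poles. Inserting (\ref{X}) in (\ref{exact}) and using (\ref{stir}) and (\ref{AA}) gives (i) and (ii). It also shows that $T\ne0$ in these regions.

On the circle of radius $e^{-cn}$ around a pole in $G_L$, we have $T=(\bu_L)_1A_1(1+o(1))$. Rouch\'e's theorem then gives (iii).

Finally, $n^{-1}\log|T/(\nu_nn^n)|$ tends to $\log|z|+\frac12\re\Phi$ locally uniformly off $[0,\frac14]\cup\mathcal C$, with branch $L$ in $G_L$ and branch $R$ in $G_R$. The zeros of $T$ stay bounded in $z$, so their normalized counting measure converges to $1/2\pi$ times the Laplacian of this limit. The limit is continuous, by (\ref{origin}) and the definition of $\mathcal C$, so there are no atoms. The jumps of its normal derivative give (\ref{measure}); on the segment one uses $\re\Phi_L=4\pi|\im z|-\re\Phi_R$. The segment has mass $\frac12$ and the total mass is $1$. \qed

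\subsection{Proof of the corollary}

Outside $\Delta$, (\ref{Phi}) and (\ref{E}) can be written as
\[
\Phi=2\int_0^1{\rm arcsinh}\Big[\frac1\lambda\Big(1-\frac x{2z}\Big)\Big]dx,\qquad
E_n=\eta_ns^J\,g(z)\,e^{-n(\Phi-2t)},
\]
where $g=\big(\cosh t/\cosh\frac{\tau+t}2\big)^{2m+2}e^{p(\tau-t)}$. At infinity $g\to1$ and $\Phi=2t-1/(2tz)+O(z^{-2})$.

For $\re y>0$ we have $\re\,{\rm arcsinh}\,y\ge{\rm arcsinh}\,\re y$, strictly unless $y$ is real. Therefore $\re\Phi>2t$ at every finite $z$ with $\re z\le0$. Near $z=0$, (\ref{origin}) shows that $e^{-n\Phi}$ overwhelms all powers of $z$ and $n$. So only a neighbourhood of $z=\infty$ contributes to the supremum, which proves (a). Laplace's method in the variable $-1/z$ proves (c).

By (\ref{Z}), $Z$ has an asymptotic expansion $I+\sum_{k\ge1}Z_kz^{-k}$ on the negative axis, with $Z_k=O(\en)$. Then (\ref{exact}) gives
\[
f-P_n\sim\eta_ns^Je^{-n(\Phi-2t)}\sum_{k\ge0}g_kz^{-k},\qquad g_0=1+O(\en),\quad g_k=O(1).
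\]
The coefficient of $z^{-k}$ in the exponential is $(n/2t)^k(1+O(1/n))/k!$. This proves (b).

For bounded $s$, insert (\ref{origin}) and $B=e^{-t}+O(z)$ in Theorem~\ref{main}(i). This gives the first formula of (d), valid down to a distance $e^{-cn}$ from the poles. Integrating $f-P_n$ and $(s-s_*)(f-P_n)$ over $|s-s_*|=1/n$ gives the displacement of the pole.

Lastly, for $s<0$ the quantities $\tau$ and $\Phi$ are real and $B>0$, so $E_{n+1}/E_n<0$. By Theorem~\ref{main}(i), $f-P_n$ and $f-P_{n+1}$ have opposite signs, which is (e). \qed

\section{A QCD case}

The trajectories of large-$N_c$ QCD are not expected to be exactly linear, and the lowest states need not lie on them. The parton-model logarithm is reproduced if the decay constants follow the level spacing, $F^2(k)\propto dM^2(k)/dk$ \cite{AAAE}. We now show that this relation gives the structure we have assumed.

\begin{proposition}
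Let $\alpha_1,\alpha_2$ be holomorphic in a right half-plane, with $\alpha_j=s-a_j+O(1/s)$, $a_j$ real and $a_1-a_2\notin\mathbb Z$. For $k\ge k_0$, with $k_0$ large, define masses and decay constants by $\alpha_j(s_{j,k})=k$ and $F^2_{j,k}=F^2/\alpha_j'(s_{j,k})$, where $F\ne0$. Let
\[
f(s)=r(s)-s\sum_{k\ge k_0}\Big\{\frac{F_{1,k}^2}{s_{1,k}-s}-\frac{F_{2,k}^2}{s_{2,k}-s}\Big\},
\]
where $r$ is any rational function regular at $0$. Shift the $a_j$, and with them the $\alpha_j$, by integers so that the list in {\rm(H1)} counts all poles. Then {\rm(H1)--(H3)} hold with $\gamma=1$ and $h_0=\pi F^2\sin\pi(a_1-a_2)$, for every $J$ such that $f=O(s^J)$ as $s\to-\infty$.
\end{proposition}

\begin{proof}
By Rouch\'e's theorem, $\alpha_j(s)=k$ has exactly one solution for large $k$, and it equals $k+a_j+O(1/k)$. This gives (H1). The function
\[
W=\pi F^2(\cot\pi\alpha_2-\cot\pi\alpha_1)=\frac{\pi F^2\sin\pi(\alpha_1-\alpha_2)}{\sin\pi\alpha_1\,\sin\pi\alpha_2}
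\]
has residue $-F^2_{1,k}$ at $s_{1,k}$ and $F^2_{2,k}$ at $s_{2,k}$. Take $R_0$ large, beyond the poles of $r$, and not congruent to $a_1$ or $a_2$ modulo $1$. Then $W(x)=O(e^{-2\pi|\im x|})$ uniformly on the lines $\re x=R_0+\ell$, $\ell=0,1,2,\ldots$ Put
\[
\mathcal I(s)=\frac1{2\pi i}\int_{R_0-i\infty}^{R_0+i\infty}\frac{W(x)}{x-s}\,dx
\]
and move the contour to the right through these lines. This shows that the series converges, and that
\[
f=\tilde r-s\,\mathcal I\quad(\re s<R_0),\qquad f=\tilde r-s\,\mathcal I-sW\quad(\re s>R_0),
\]
with one rational function $\tilde r$ that has no poles in $\re s\ge R_0$. So (H2) holds with $w=-sW$ and $\fs=\tilde r-s\,\mathcal I$.

Since $W$ decays exponentially, $\mathcal I$ has the same asymptotic series in $1/s$ on both sides of the line. The expansion is uniform up to the line, which can be shifted slightly. The fall-off on the negative axis therefore implies (H3).
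\end{proof}

Linear $\alpha_j$ give the model (\ref{model}). In general $r$ contains the pion and any finite number of resonances with arbitrary masses and couplings. If the OPE starts at dimension six we may take $J=-2$, and Corollary~\ref{cor}(b) gives the error of the dimension-six condensate predicted by $P_n^{n-2}$:
\[
C_{-4}-C_{-4}^{(n)}=(-1)^{n+1}\,4\pi F^2\Lambda^4\sin\pi(a_1-a_2)\Big(\frac{\lambda n}{4t^2}\Big)^3e^{-2t(n+a_1+a_2-2)}\,(1+O(\en)).
\]
The low-lying states enter this leading term only through their number. The exponent $2t$ and the curve $\mathcal C$ depend on no parameter at all. By Corollary~\ref{cor}(e), the difference between two consecutive PAs is eventually a true bound on the Euclidean error, although the spectral function is not positive.

The scope of these results is limited in three ways. Regge behaviour is an assumption about large-$N_c$ QCD and has not been proved. Our class, like the model of \cite{MP,M}, has an OPE without the logarithms produced by anomalous dimensions. The statements concern exact inputs and large $n$, with no explicit threshold, so they do not revise the low-order estimate of $C_{87}$ in \cite{M}.

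\section{Conclusion}

Refs.~\cite{MP,M} based resonance saturation on convergence in capacity and on the numerical study of one model. For that model, and for every function satisfying (H1)--(H3), we have obtained the leading term of the error throughout the complex plane, away from the poles and the limiting curve. When the correlator is regular in the Euclidean half-plane, the PAs eventually have no poles there and converge uniformly up to $Q^2=\infty$. The OPE coefficients and the pion mass integral converge like $e^{-2tn}$ times explicit powers of $n$.

The theorem also sharpens the warning of \cite{MP,M} against reading mesons off a rational approximant. For large $n$, the poles and residues below $q^2=(\frac14-\delta)n\Lambda^2$ are physical to exponential accuracy, and as $\delta\to0$ they account for half of all the poles. The other half gather on $n\Lambda^2\,\mathcal C$, beyond which the approximant follows the smooth part of the correlator.

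\end{document}
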